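\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof that neighbor-joining works}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mihaescu, Levy and Pachter that neighbor-joining recovers a tree from any dissimilarity map that is quartet consistent and quartet additive with it. The proof rests on one lemma, which compares two candidate pairs one taxon at a time. The same lemma yields their edge radius theorem, conjectured by Atteson, in its strong one-sided form. There the original averaging calculation is replaced by three inequalities about a closest pair.
\end{abstract}

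\maketitle

\section{Introduction}

The neighbor-joining algorithm of Saitou and Nei \cite{SN} builds a tree from estimated distances, and it often builds the right tree when the estimates are poor. Mihaescu, Levy and Pachter \cite{MLP} proved two theorems that help to explain this. We show that both follow from a single elementary comparison. First we fix notation and recall the algorithm.

Let $X$ be a set of $n\geq 3$ taxa. Trees have leaf set $X$, and are binary unless we say otherwise. Two leaves with a common neighbor form a \emph{cherry}. Deleting an edge divides the leaves into two sets $A$ and $B$, and $A|B$ is the \emph{split} of that edge. A \emph{dissimilarity map} is a symmetric function $\delta:X\times X\to\mathbb{R}$ that vanishes on the diagonal; we never need it to be nonnegative. If the edges of $T$ have lengths, then the path lengths between leaves form the \emph{tree metric} $\delta_T$.

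As long as $n>3$, neighbor-joining repeats two steps.
\begin{enumerate}
\item \emph{Selection.} Choose distinct taxa $u,v$ that minimize
\[
Q(u,v)=(n-2)\,\delta(u,v)-\sum_{x\in X}\bigl(\delta(u,x)+\delta(v,x)\bigr),
\]
breaking ties arbitrarily. (In \cite{MLP} this is divided by $n-2$.)
\item \emph{Reduction.} Replace $u$ and $v$ by one taxon $z$, and put
\[
\delta(z,x)=\tfrac12\bigl(\delta(u,x)+\delta(v,x)\bigr)
\]
for each remaining taxon $x$.
\end{enumerate}
In the output tree each new taxon is adjacent to the two that it replaced, and the last three taxa are adjacent to a common vertex. Other reduction formulas are covered by Remark \ref{rem:variants}.

The algorithm recovers $T$ from $\delta_T$ when the edge lengths are positive \cite{SN,SK}, and Bryant \cite{Bryant} and Weller \cite{Weller} have given direct proofs of this. Atteson \cite{Atteson} showed that it also tolerates errors smaller than half the shortest edge, and Elias and Lagergren \cite{EL} simplified his proof. All of these arguments start from a tree metric. The consistency theorem of \cite{MLP} (Theorem \ref{thm:main} below) is stronger: it assumes only certain inequalities on sets of four and six taxa, and it contains Atteson's bound as a special case. The edge radius theorem of \cite{MLP} (Theorem \ref{thm:edge} below) guarantees the recovery of one long edge, even if the rest of the output is wrong. The simplest complete proofs of these two theorems that we know of are the original ones.

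Several of our ingredients come from earlier work. Weller \cite{Weller}, following Vach and Degens, studies tree metrics by expressing $Q$ through the distances from the leaves to a path, and the same expression occurs in \cite[proof of Theorem 34]{MLP}. Testing a wrong pair against a cherry in the smaller of two subtrees is a standard device \cite{SK,Atteson,EL}. From \cite{MLP} we take the ideas of matching taxa in pairs and of treating a reduction as an average. Our contribution is to organize the comparison around an arbitrary bipartition, with no tree involved, and to obtain it directly from the symmetry of $Q$ on three and four taxa. One lemma then replaces the three separate calculations of \cite{MLP}: the two cases of the consistency proof, and the much longer estimate for the edge radius.

The lemma is proved in Section 2. Section 3 states the quartet conditions, Section 4 proves the consistency theorem, and Section 5 proves the edge radius theorem. The proofs use no outside results.

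\section{The comparison lemma}

For distinct taxa $u,v,x$, define the \emph{detour}
\[
h_x(u,v)=\delta(u,x)+\delta(v,x)-\delta(u,v).
\]
This is twice the Gromov product of $u$ and $v$ at $x$. It is also exactly the amount by which $Q(u,v)$ drops when $x$ is added to the set of taxa.

\begin{lemma}[The comparison lemma]\label{lem:compare}
Let $A|B$ be a bipartition of $X$ with $|A|\leq|B|$. Let $i\in A$ and $j\in B$, and let $a,b$ be distinct elements of $A$, one of which may be $i$. Put
\[
A_0=A\setminus\{a,b,i\},\qquad B_0=B\setminus\{j\},\qquad
g(x)=h_x(a,b)-h_x(i,j).
\]
Suppose that
\begin{enumerate}
\item[(i)] $g(y)>0$ for all $y\in B_0$, and
\item[(ii)] $g(x)+g(y)\geq0$ for all $x\in A_0$ and $y\in B_0$.
\end{enumerate}
Then $Q(a,b)<Q(i,j)$, so neighbor-joining does not select $i,j$.
\end{lemma}

{\bf Proof}: If the only taxa are those of $S=\{a,b,i,j\}$, then the two pairs are tied. Indeed, for $|S|=3$ every value of $Q$ is minus the sum of the three dissimilarities, and for $|S|=4$ both $Q(a,b)$ and $Q(i,j)$ equal $-\delta(a,i)-\delta(a,j)-\delta(b,i)-\delta(b,j)$. Adding the other taxa one at a time therefore gives
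\begin{equation}\label{eq:sum}
Q(i,j)-Q(a,b)=\sum_{x\in A_0\cup B_0}g(x).
\end{equation}
Since $|A_0|\leq|A|-2<|B_0|$, we can match the elements of $A_0$ with distinct elements of $B_0$ and have at least one left over. Each matched pair contributes a nonnegative amount by (ii), and each unmatched taxon a positive amount by (i). \qed

\section{Quartets and detours}

For four distinct leaves, $(ij:kl)$ is a \emph{quartet} of $T$ if the path from $i$ to $j$ is disjoint from the path from $k$ to $l$. The subtree spanned by the four leaves then consists of these two paths and a \emph{central path} joining them. Any other leaf \emph{attaches} to this subtree at the nearest vertex. Because $T$ is binary, that vertex lies on exactly one of the three paths. The conditions of \cite{MLP} are phrased in terms of
\[
w(ij:kl)=\tfrac12\bigl(\delta(i,k)+\delta(i,l)+\delta(j,k)+\delta(j,l)\bigr)-\delta(i,j)-\delta(k,l).
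\]

\begin{defn}\label{def:quartet}
The map $\delta$ is \emph{quartet consistent} with $T$ if
\[
w(ij:kl)>\max\{w(ik:jl),\,w(il:jk)\}
\]
for each quartet $(ij:kl)$ of $T$. It is \emph{quartet additive} with $T$ if
\[
w(kl:xy)>w(ij:xy)
\]
whenever $(ij:kl)$ is a quartet of $T$, a fifth leaf $x$ attaches to its central path, and a sixth leaf $y$ attaches to the path from $i$ to $j$.
\end{defn}

These are Definitions 8 and 12 of \cite{MLP}. There a leaf attached to the central path is called interior, and $y$ is described as a non-interior leaf for which $(ij:xy)$ is not a quartet. The two descriptions agree, since for non-interior $y$ the path from $x$ to $y$ meets the path from $i$ to $j$ exactly when $y$ attaches to the latter.

Both conditions are statements about detours. Expanding the definitions gives $w(ij:kl)-w(ik:jl)=\frac32\bigl(h_l(i,j)-h_l(i,k)\bigr)$, so quartet consistency says that
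\begin{equation}\label{eq:qc}
h_l(i,j)>h_l(i,k)\quad\text{for each quartet $(ij:kl)$ of $T$.}
\end{equation}
Also $2w(uv:xy)=h_x(u,v)+h_y(u,v)-2\delta(x,y)$, so the inequality in quartet additivity reads
\begin{equation}\label{eq:qa}
h_x(k,l)+h_y(k,l)>h_x(i,j)+h_y(i,j).
\end{equation}

\section{The consistency theorem}

\begin{thm}[{\cite[Theorem 16]{MLP}}]\label{thm:main}
Neighbor-joining returns $T$ on every dissimilarity map that is quartet consistent and quartet additive with $T$.
\end{thm}

The two assumptions match the two hypotheses of Lemma \ref{lem:compare}: consistency gives (i), and additivity gives (ii).

\medskip
{\bf Proof}: We use induction on $n$, the case $n=3$ being trivial.

\emph{Selection.} Let $i,j$ be leaves that do not form a cherry. The path between them contains an internal edge. Its first internal edge cuts off a set of leaves containing $i$, and its last internal edge cuts off a disjoint set containing $j$. After exchanging $i$ and $j$ if necessary, the first internal edge thus has a split $A|B$ with $i\in A$, $j\in B$ and $|A|\leq|B|$. Each side of an internal edge contains a cherry, so choose a cherry $\{a,b\}\subseteq A$, with $a\neq i$. We check the hypotheses of Lemma \ref{lem:compare}.

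Let $y\in B_0$. The split $A|B$ shows that $(ia:jy)$ is a quartet. Since $a,b$ is a cherry, either $b=i$ or $(ab:iy)$ is a quartet. Hence \eqref{eq:qc} gives
\[
h_y(a,b)\geq h_y(a,i)>h_y(i,j),
\]
which is (i).

Now let also $x\in A_0$. Then $b\neq i$, as otherwise $A=\{a,i\}$. The set $A\setminus\{i\}$ consists of the leaves of the branch that leaves the path from $i$ to $j$ at the neighbor of $i$. This branch contains $x$ and the cherry $a,b$, so $(ij:ab)$ is a quartet and $x$ attaches to its central path. The leaf $y$ is outside the branch, so it attaches to the path from $i$ to $j$. Hence \eqref{eq:qa} gives $g(x)+g(y)>0$, and (ii) holds. By the lemma, $i,j$ is not selected.

\emph{Reduction.} The selected pair $u,v$ is therefore a cherry. Let $T'$ be the tree obtained by deleting $u,v$ and naming their common neighbor $z$. If we discard either one of $u,v$ and rename the other $z$, then $T$ restricts to $T'$, and $\delta$ restricts to a map that is quartet consistent and quartet additive with $T'$. The reduced map is the mean of these two restrictions. Each of the two conditions is a system of linear inequalities, so each holds for the mean. By induction the remaining steps build $T'$, and the output is $T$. \qed

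\medskip
The proof also gives the following statement from \cite[Theorem 9]{MLP}, the details of which are omitted there.

\begin{cor}\label{cor:seven}
For $n\leq7$, neighbor-joining returns $T$ on every map that is quartet consistent with $T$.
\end{cor}

{\bf Proof}: In the selection step $|A|\leq3$, so $A$ is $\{a,i\}$ or $\{a,b,i\}$. Thus $A_0$ is empty and additivity is never used. \qed

\begin{cor}[Atteson \cite{Atteson}]
If all internal edges of $T$ have length at least $\ell$ and $\|\delta-\delta_T\|_\infty<\ell/2$, then neighbor-joining returns $T$.
\end{cor}

{\bf Proof}: For $\delta_T$, the two sides of \eqref{eq:qc} differ by at least $2\ell$. This difference is a signed sum of four entries, so passing to $\delta$ changes it by less than $2\ell$. In the configuration for additivity, $(kl:xy)$ is a quartet and $(ij:xy)$ is not, so $\delta_T$ has $w(kl:xy)\geq2\ell$ and $w(ij:xy)\leq-\ell$. In $w(kl:xy)-w(ij:xy)$ the entry at $(x,y)$ cancels, and the other coefficients have absolute values summing to $6$. Passing to $\delta$ thus changes it by less than $3\ell$, and Theorem \ref{thm:main} applies. \qed

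\section{The edge radius theorem}

In this section $T$ need not be binary. Its internal edges have nonnegative lengths, and its leaf edges may have any real lengths. Atteson \cite{Atteson} conjectured that an edge of length $\ell$ is recovered whenever $\|\delta-\delta_T\|_\infty<\ell/4$, and showed that the constant cannot be increased. The next theorem says more, because it allows distances on the same side of the edge to be underestimated by any amount.

\begin{thm}[{\cite[Theorem 25]{MLP}}]\label{thm:edge}
Let $e$ be an internal edge of $T$ with length $\ell>0$ and split $A|B$. Suppose that
\begin{align*}
\delta(x,y)-\delta_T(x,y)&<\ell/4&&\text{for $x,y$ on the same side of $e$,}\\
|\delta(x,y)-\delta_T(x,y)|&<\ell/4&&\text{for $x,y$ on opposite sides of $e$.}
\end{align*}
Then $A|B$ is a split of the tree that neighbor-joining returns on $\delta$.
\end{thm}

The proof in \cite{MLP} constructs a new reference tree after every reduction. We instead discard the tree at the start and keep only the following property.

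\begin{defn}\label{def:sep}
A map $\delta$ \emph{separates} a bipartition $A|B$ into nonempty sets if there are $s>0$ and $p:X\to\mathbb{R}$ such that the numbers $d(x,y)=\delta(x,y)-p(x)-p(y)$, for $x\neq y$, satisfy
\[
d(x,y)<0\ \text{ on the same side},\qquad
s<d(x,y)<2s\ \text{ on opposite sides}.
\]
\end{defn}

Passing from $\delta$ to $d$ is the familiar operation of shifting \cite{Gascuel94,MLP}.

\begin{prop}\label{prop:sep}
If $\delta$ separates $A|B$, then $A|B$ is a split of the tree that neighbor-joining returns on $\delta$.
\end{prop}

{\bf Proof}: We use induction on $n$, and may assume $|A|\leq|B|$. If $|A|=1$, as happens when $n=3$, then $A|B$ is the split of a leaf edge. So suppose that $|A|\geq2$.

\emph{Selection.} Choose distinct $a,b\in A$ for which $m=d(a,b)$ is least; then $m<0$. Let $i\in A$ and $j\in B$ be arbitrary. Replacing $\delta$ by $d$ lowers every detour $h_x$ by $2p(x)$, so the function $g$ of Lemma \ref{lem:compare} can be computed from $d$. The detours of $d$ satisfy
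\begin{align*}
h_x(i,j)&<0+2s-s=s&&(x\in A_0\cup B_0),\\
h_y(a,b)&>2s-m&&(y\in B_0),\\
h_x(a,b)&\geq m+m-m=m&&(x\in A_0),
\end{align*}
where the first line holds because $x$ is on the same side as exactly one of $i,j$. Hence $g(y)>s-m>0$ on $B_0$, and $g(x)>m-s$ on $A_0$. Both hypotheses of Lemma \ref{lem:compare} hold, so $i,j$ is not selected.

\emph{Reduction.} The selected taxa $u,v$ therefore lie on the same side. Put the new taxon $z$ on that side, with $p(z)=\frac12(p(u)+p(v))$. Then $d(z,x)=\frac12(d(u,x)+d(v,x))$, so the reduced map separates the new bipartition. By induction this bipartition is a split of the tree built by the remaining steps. Attaching $u$ and $v$ to $z$ turns it into $A|B$. \qed

\medskip
{\bf Proof of Theorem \ref{thm:edge}}: Let $r(x)$ be the length of the path from $x$ to the endpoint of $e$ on its own side. For leaves on opposite sides, $\delta_T(x,y)=r(x)+r(y)+\ell$. For distinct leaves on the same side, $\delta_T(x,y)\leq r(x)+r(y)$, since their paths to $e$ share only internal edges. Take $p(x)=r(x)+\ell/8$. The assumptions give $d(x,y)<0$ on the same side and $\ell/2<d(x,y)<\ell$ on opposite sides. So $\delta$ separates $A|B$ with $s=\ell/2$, and Proposition \ref{prop:sep} applies. \qed

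\begin{remark}\label{rem:variants}
The proofs work for any reduction of the form
\[
\delta(z,x)=\lambda\,\delta(u,x)+(1-\lambda)\,\delta(v,x)+c,\qquad 0\leq\lambda\leq1,
\]
where $\lambda$ and $c$ may change from step to step but do not depend on $x$. This includes the formula of \cite{SK}, which has $\lambda=\frac12$ and $c=-\frac12\delta(u,v)$. In Theorem \ref{thm:main} the mean becomes a convex combination, and $c$ cancels from \eqref{eq:qc} and \eqref{eq:qa}. In Proposition \ref{prop:sep} one takes $p(z)=\lambda p(u)+(1-\lambda)p(v)+c$.
\end{remark}

\section{Conclusion}

The original proof of the consistency theorem rewrites $Q$ as a sum over quartets, the $Z$-criterion. It then uses three ``spectator'' identities to turn the resulting double sums back into single sums, in two cases according to whether $i$ or $j$ belongs to a cherry. The formulas it reaches in the two cases are equivalent to \eqref{eq:sum} with $|S|=3$ and $|S|=4$. Starting from the tie on $S$ removes the $Z$-criterion and the spectator identities, and working with a split merges the two cases.

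For the edge radius, the original proof averages the $Z$-criterion over all pairs in $A$. It computes the coefficient of every edge length and of eight classes of dissimilarities in that average \cite[Lemmas 28--32]{MLP}. The three displayed inequalities in Proposition \ref{prop:sep} take the place of this calculation.

The two theorems thus hold for the same reason. A pair that straddles the relevant split loses to a pair on the smaller side, because every remaining taxon on the larger side favors the second pair, and does so by enough to cancel any one taxon on the smaller side.

\begin{thebibliography}{9}

\bibitem{Atteson}
K. Atteson, \emph{The performance of neighbor-joining methods of phylogenetic reconstruction}, Algorithmica \textbf{25} (1999), 251--278.

\bibitem{Bryant}
D. Bryant, \emph{On the uniqueness of the selection criterion in neighbor-joining}, J. Classification \textbf{22} (2005), 3--15.

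\bibitem{EL}
I. Elias and J. Lagergren, \emph{Fast neighbor joining}, Theoret. Comput. Sci. \textbf{410} (2009), 1993--2000.

\bibitem{Gascuel94}
O. Gascuel, \emph{A note on Sattath and Tversky's, Saitou and Nei's, and Studier and Keppler's algorithms for inferring phylogenies from evolutionary distances}, Mol. Biol. Evol. \textbf{11} (1994), 961--963.

\bibitem{MLP}
R. Mihaescu, D. Levy and L. Pachter, \emph{Why neighbor-joining works}, Algorithmica \textbf{54} (2009), 1--24; arXiv:cs/0602041. Statement numbers refer to the arXiv version.

\bibitem{SN}
N. Saitou and M. Nei, \emph{The neighbor-joining method: a new method for reconstructing phylogenetic trees}, Mol. Biol. Evol. \textbf{4} (1987), 406--425.

\bibitem{SK}
J. A. Studier and K. J. Keppler, \emph{A note on the neighbor-joining algorithm of Saitou and Nei}, Mol. Biol. Evol. \textbf{5} (1988), 729--731.

\bibitem{Weller}
M. Weller, \emph{Neighbor joining and leaf status}, arXiv:2305.18866 (2023).

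\end{thebibliography}

\end{document}
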